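# Ball's plank theorem by reflecting point masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Ball's plank theorem in its full form, for countably many planks in an arbitrary real Banach space. Each plank is assigned a point mass. Whenever the centre of mass lies in a plank, the point of that plank is reflected in the centre of mass of the others. A difference of squares shows that the centre of mass stays in the unit ball, and the triangle inequality shows that each point moves only finitely often.

## 1. The theorem and its earlier proofs

Let $X$ be a real Banach space. A *plank* of *half-width* $w>0$ is a set
$$\{x\in X:\ |\phi(x)-m|\le w\},\qquad \phi\in X^*,\quad \|\phi\|=1,\quad m\in\mathbb R .$$

**Theorem** (Ball [3, Theorem 1]). *If the closed unit ball of $X$ is covered by finitely or countably many planks, then the sum of their half-widths is at least $1$.*

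**Earlier proofs.** The Euclidean case follows from Bang's solution [4] of Tarski's plank problem. Its key step, Bang's lemma, maximises a quadratic function over choices of signs and requires a symmetric matrix. Ball [3] obtained the general case by symmetrising a matrix through a nuclear norm minimisation. Ambrus [2] streamlined the finite-dimensional proof, using Bang's lemma, a matrix square root and trace inequalities.

The simplest proof I know of is that of Akopyan and Polyanskii [1], from September 2026. It treats finitely many planks in finite dimensions, in four steps:

1. Subdivide the planks so that they all have the same width.
2. Pull the problem back to an auxiliary Euclidean space.
3. Minimise a function over all orthonormal bases, and differentiate along rotations to obtain a symmetry relation.
4. Use that relation to carry out Bang's maximisation over signs.

The theorem as stated above needs a further compactness argument, such as the one in [3, §3].

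**What is new.** The theorem is Ball's, and the contribution here is the proof in Section 2. It uses none of these four steps. It works directly in $X$ with unequal widths, and it involves no matrices, derivatives, extremal choices or compactness. Its tools are the triangle inequality, the Cauchy–Schwarz inequality for real sequences, and the formula $\|y\|=\sup_{\|\psi\|\le1}\psi(y)$.

Symmetrisation and Bang's lemma are both replaced by one move, described by the two linear identities (2) below. Multiplying these identities gives an invariant, and subtracting them shows that the move makes progress.

## 2. The proof

Suppose that the half-widths $w_1,w_2,\dots$ have sum less than $1$. We find an uncovered point of the unit ball. After enlarging the planks slightly, we may take them to be open:
$$P_i=\{x:\ |f_i(x)|<w_i\},\qquad f_i=\phi_i-m_i,\qquad 0<W:=\sum_i w_i<1 .$$
Put $R=W/(1-W)$ and $\mu_i=w_i/R$, so that $\sum_i\mu_i=1-W$. The supremum of $|f_i|$ on the ball of radius $r$ about $0$ is $r+|m_i|$. Since $R/\sqrt W>R$, we can choose starting points $p_i\in X$ with
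$$\|p_i\|\le R/\sqrt W\qquad\text{and}\qquad |f_i(p_i)|>R. \tag{1}$$
Place mass $\mu_i$ at $p_i$, and the remaining mass $W$ at the origin. The centre of mass is
$$x=\sum_i\mu_ip_i .$$

**The move.** If $x$ lies in a plank, take the least $i$ with $x\in P_i$. Write $x=\mu_ip_i+(1-\mu_i)c$, so that $c$ is the centre of all the other masses. Let $p_i$ *jump* to $p_i'=2c-p_i$. The new centre of mass is $x'=\mu_ip_i'+(1-\mu_i)c$, and hence
$$x'+x=p_i'+p_i,\qquad x'-x=\mu_i\,(p_i'-p_i). \tag{2}$$
Repeat this for as long as the centre of mass lies in a plank. At each stage only finitely many points have moved, so all the series below converge absolutely.

**Step 1: the centre of mass stays in the unit ball.** Fix $\psi\in X^*$ with $\|\psi\|\le1$, and put $S=\sum_j\mu_j\psi(p_j)^2$. Apply $\psi$ to the two identities (2) and multiply them:
$$\psi(x')^2-\psi(x)^2=\mu_i\psi(p_i')^2-\mu_i\psi(p_i)^2 .$$
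Thus $S-\psi(x)^2$ never changes. At the start, (1) gives $S\le\sum_j\mu_jR^2/W=R$. By Cauchy–Schwarz, $\psi(x)^2\le(1-W)S$. Therefore, at every stage,
$$WS\le S-\psi(x)^2\le R .$$
For any set $J$ of indices, Cauchy–Schwarz now gives
$$\psi\Big(\sum_{j\in J}\mu_jp_j\Big)^2\le S\sum_{j\in J}\mu_j\le\frac RW\sum_{j\in J}\mu_j .$$
Taking the supremum over $\psi$, we get
$$\Big\|\sum_{j\in J}\mu_jp_j\Big\|^2\le\frac1W\sum_{j\in J}w_j . \tag{3}$$
In particular, $\|x\|\le1$ and $\|p_i\|\le1/\mu_i$ at every stage.

**Step 2: each point jumps only finitely often.** Subtract the two identities (2):
$$2x=(1+\mu_i)\,p_i+(1-\mu_i)\,p_i' .$$
The function $f_i$ is affine, and $|f_i(x)|<w_i=\mu_iR$ when $p_i$ jumps. So the triangle inequality gives
$$(1-\mu_i)|f_i(p_i')|\ge(1+\mu_i)|f_i(p_i)|-2\mu_iR,$$
that is,
$$|f_i(p_i')|-R\ \ge\ \frac{1+\mu_i}{1-\mu_i}\,\big(|f_i(p_i)|-R\big). \tag{4}$$
The number $|f_i(p_i)|-R$ is positive at the start, by (1). It grows geometrically with the jumps of $p_i$, and the other jumps do not affect it. It is bounded because $\|p_i\|\le1/\mu_i$. Hence $p_i$ jumps only finitely often.

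**Conclusion.** If the process stops, then $x$ is an uncovered point of the unit ball. By Step 2, this always happens when there are finitely many planks.

Suppose that the process does not stop. For each $N$, the points $p_1,\dots,p_N$ eventually stay fixed. After that, by (3), any two positions of $x$ are at distance at most $2\big(\sum_{j>N}w_j/W\big)^{1/2}$. So the positions of $x$ form a Cauchy sequence, with a limit $x^*$ in the unit ball. If $x^*$ lay in the open plank $P_k$, then so would $x$ from some stage on. All subsequent jumps would then be made by $p_1,\dots,p_k$, contradicting Step 2. So $x^*$ is uncovered. $\blacksquare$

## 3. Complements

The proof of the theorem is complete. This section recovers the other forms of the theorem in [3], counts the jumps, and credits the ideas used.

### Total half-width equal to 1

Let $\sum w_i\le1$, and let $X$ be finite-dimensional. By the theorem, the nested compact sets
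$$\{x:\ \|x\|\le1,\ |f_i(x)|\ge s\,w_i\text{ for all }i\},\qquad 0<s<1,$$
are nonempty. A common point satisfies $|f_i(x)|\ge w_i$ for every $i$. This gives [3, Theorem 2]. The same argument in a dual space, with weak\* continuous functionals and weak\* compactness, gives [3, Theorem 7].

### The weighted matrix form

The same process proves Ball's strongest finite statement.

**Proposition** ([3, Theorem 8]). *Let $(a_{ij})$ be a real $n\times n$ matrix with $a_{ii}=1$, and let $m_i\in\mathbb R$ and $t_i>0$. Then there is $\lambda\in\mathbb R^n$ with*
$$\sum_j\frac{\lambda_j^2}{t_j}\le\sum_jt_j\qquad\text{and}\qquad\Big|\sum_ja_{ij}\lambda_j-m_i\Big|\ge t_i\quad\text{for all }i .$$

*Proof.* By scaling, assume that $\sum t_j=1$. Give $\mathbb R^n$ the norm $\|\lambda\|^2=\sum_j\lambda_j^2/t_j$. The dual norm is $\|\psi\|^2=\sum_jt_j\psi(e_j)^2$, where $(e_j)$ is the standard basis.

Fix $0<W<1$, put $w_i=Wt_i$ and $f_i(\lambda)=\sum_ja_{ij}\lambda_j-m_i$, and define $R$ and $\mu_i$ as before. Start from $p_i=\pm Re_i/\sqrt W$, with the sign chosen so that $|f_i(p_i)|>R$. For $\|\psi\|\le1$, the starting value of $S$ is $R\sum_jt_j\psi(e_j)^2\le R$.

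Steps 1 and 2 use only these two properties of the starting points, and they do not use $\|\phi_i\|=1$. So the process stops at a point $\lambda$ with $\|\lambda\|\le1$ and $|f_i(\lambda)|\ge Wt_i$ for all $i$. Let $W\to1$ and take a limit point. $\square$

Cauchy–Schwarz gives $\sum|\lambda_j|\le\sum t_j$, which yields [3, Theorem 2′]. The case $t_1=\dots=t_n=1$ is the "core theorem" of [1].

### The number of jumps

Suppose that $n$ planks have total half-width at most $1-2\eta$, where $0<\eta<1/2$. Then an uncovered point can be found in at most
$$\frac{n^2}{2\eta^2}\,\log\frac{3n}{\eta^2}$$
jumps, whatever the space $X$.

To see this, enlarge every half-width by at least $\eta/n$, so that $W=1-\eta$. Then $\mu_i\ge\eta^2/n$. Since
$$\frac R{\sqrt W}-R=\frac{\sqrt W}{1+\sqrt W}>\frac13,$$
we can choose the points in (1) with $|f_i(p_i)|-R\ge|m_i|+1/3$. By Step 1, the left side never exceeds $|m_i|+1/\mu_i$. By (4), each jump of $p_i$ multiplies it by at least $e^{2\mu_i}$. So $p_i$ jumps at most $(2\mu_i)^{-1}\log(3/\mu_i)$ times, and summing over $i$ gives the bound.

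### Sources of the ideas

In terms of the summands $v_i=\mu_ip_i$ of $x$, a jump is
$$v_i\ \longmapsto\ -v_i+\frac{2\mu_i}{1-\mu_i}\sum_{j\ne i}v_j .$$
This is Bang's sign change [4] with a correction term. Pure sign changes can cycle, and the earlier proofs arrange a symmetry that gives all the planks a common potential function. With the correction term, each plank has its own increasing quantity $|f_i(p_i)|$, so that symmetry is not needed.

The ideas of starting from almost norming vectors and controlling a sum of squares are Ball's [3]. Reflecting one point in the centroid of the others is a classical operation, used for example in the simplex search of Spendley, Hext and Himsworth [5]. Algebraically, it is the exchange of the two roots of a quadratic, known as Vieta jumping. I know of no earlier use of it for plank problems.
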